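\documentclass[onecolumn,10pt]{article}
\usepackage[margin=2.54cm,a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ketbra}[1]{|#1\rangle\langle #1|}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{\large\bf On sharp thresholds for privacy amplification and classical-quantum coding,\\ and channel codes from lossy compression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that individual codes of large distance have sharp thresholds in the presence of quantum information.
Suppose a code of length $n$ and distance $d$ can be decoded with constant probability, for each codeword, on a classical-quantum channel with added noise $\delta$.
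Then its block error probability without the added noise is $\exp(-\Omega(\delta^2d/\log(en/d)))$.
Up to the logarithm, this extends the Tillich--Z\'emor theorem to all classical-quantum channels.
We prove the same law for privacy amplification by any fixed linear function against a quantum adversary.
Both follow from one inequality on testing a product state against an arbitrary alternative, by which a little noise brings the two ends of the testing curve within a factor polynomial in $n$.
We then address two questions of Renes.
Linear codes achieving the rate-distortion bound have duals achieving the capacity of the dual channel, after removal of $o(n)$ dimensions if their distance is small.
For Hamming distortion, any quantization algorithm achieving the bound also yields a quantum decoder for the dual code. The overhead is subexponential in general, and polynomial when the redundancy is logarithmic.
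\end{abstract}

\section{Introduction}
Channel coding is a packing problem, while privacy amplification and lossy compression are covering problems.
Renes~\cite{renes} relates the two kinds in two ways.
First, their optimal rates are governed by opposite ends of one hypothesis testing curve, $\beta_{1-\eps}$ for packing and $\beta_\eps$ for covering.
Second, a good linear code for a channel with quantum output gives a good extractor and a good lossy source code for the dual channel.
He asks whether the second relation can be reversed, and whether it extends to algorithms.

Reversing it means starting from a weak guarantee, since a lossy source code controls only an average, and ending with a small block error probability for the same code.
On the binary symmetric channel, such improvements come from the theorem of Tillich and Z\'emor~\cite{tz}: the error probability of a linear code of distance $d$ passes from nearly one to nearly zero in a window of noise of width $O(1/\sqrt d)$.
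This was extended to $q$-ary symmetric channels in~\cite{psw}.
The proofs rest on isoperimetry of decoding regions, which have no evident counterpart when the outputs do not commute.
Strong converses are no substitute, as they say nothing about a given code whose rate is below capacity.
In this paper we prove threshold theorems for quantum outputs and quantum adversaries.

The tool is developed in \S\ref{sec:test}.
Even for product states, $\beta_\eps$ and $\beta_{1-\eps}$ usually differ by a factor $\exp(\Theta(\sqrt n))$.
Theorem~\ref{thm:main} shows that after a small fraction of the systems is resampled, the factor is only polynomial in $n$.
The alternative hypothesis may be arbitrarily entangled, and the dimensions of the systems do not enter.
Recent quantum blowing-up arguments~\cite{kondra,bt} use polynomials of degree at least of order $\sqrt n$.
Working at logarithmic cost allows us to treat all codes with $d\gg\log n$.

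In \S\ref{sec:thresh} we obtain thresholds for privacy amplification (Theorem~\ref{thm:pa}) and channel coding (Theorem~\ref{thm:code}).
As one application, the ``pretty good criterion'' of Alrabiah and Guruswami~\cite{ag}, known to give a constant probability of correct decoding, in fact gives exponentially small error for linear codes.

Finally, \S\ref{sec:dual} returns to duality.
Theorem~\ref{thm:dual} constructs channel codes from lossy source codes.
Theorem~\ref{thm:alg} constructs the decoder from the quantizer.
The passage from decoders to quantum quantizers is Regev's reduction~\cite{regev,ct,dqi}.
Chailloux and Hermouet~\cite{ch} reverse it for solvers with additional structure; we assume no structure, but require the quantizer to be close to the rate-distortion bound.

\section{Mathematical setup}
All systems are finite-dimensional and logarithms are natural.
A test is an operator $0\le\Lambda\le\id$, and $\langle\Lambda,\rho\rangle=\tr[\Lambda\rho]$.
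The fidelity is $F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1$.
For states it is at least $1-\frac12\|\rho-\sigma\|_1$ and at least $e^{-D(\rho\|\sigma)/2}$, where $D(\cdot\|\cdot)$ is the relative entropy.
The uniform distribution is denoted $\pi$, and $\chi$ is a fixed nontrivial additive character of $\Fq$.
We abbreviate
\[
\ell(y)=1+\log\max\{1,y\}.
\]
For a state $\rho$ and a positive operator $\sigma$, let $\beta_\alpha(\rho,\sigma)$ be the minimum of $\langle\Lambda,\sigma\rangle$ over tests with $\langle\Lambda,\rho\rangle\ge\alpha$.
For $\gamma>0$ let $E_\gamma(\rho,\sigma)=\tr(\rho-\gamma\sigma)_+$. Then
\begin{equation}\label{eq:Eg}
1-E_\gamma(\rho,\sigma)=\min_\Lambda\ \langle\id-\Lambda,\rho\rangle+\gamma\langle\Lambda,\sigma\rangle ,
\end{equation}
and the minimum is attained by a projector.
The following is the smoothing construction of Datta and Renner~\cite{dr}.

\begin{lemma}\label{lem:dr}
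There is an operator $0\le\tau\le\gamma\sigma$ with $\tr\tau\le1$ and $F(\rho,\tau)\ge1-E_\gamma(\rho,\sigma)$.
\end{lemma}
\begin{proof}
Put $A=\gamma\sigma$ and $\Theta=(\rho-A)_+$, so that $\rho\le A+\Theta$.
The operator $G=A^{1/2}(A+\Theta)^{-1/2}$ is a contraction, and $\tau=G\rho G^\dagger\le A$.
With $\bar G=\frac12(G+G^\dagger)\le\id$, Uhlmann's theorem gives $F(\rho,\tau)\ge\tr[\bar G\rho]$. Moreover,
\[
1-\tr[\bar G\rho]\le\tr[(\id-\bar G)(A+\Theta)]=\tr[A+\Theta]-\tr[A^{1/2}(A+\Theta)^{1/2}]\le\tr\Theta .\qedhere
\]
\end{proof}

Given a product state $\omega=\omega_1\otimes\dots\otimes\omega_n$, define the resampling channel
\[
\mathcal R^\omega_t=\bigotimes_{i=1}^n\big((1-t)\,\mathrm{id}+t\,\omega_i\tr\big).
\]
Resampling from one state contains some resampling from any state which it dominates.

\begin{lemma}\label{lem:factor}
Let $\rho$ and $\omega$ be product states with $\rho_i\le q\,\omega_i$ for all $i$, where $q\ge2$, and let $0\le\eta\le t/q$.
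There is a channel $\mathcal K$ with $\mathcal R^\omega_t=\mathcal K\circ\mathcal R^\rho_\eta$. In particular, $\mathcal K(\rho)=\mathcal R_t^\omega(\rho)$.
\end{lemma}
\begin{proof}
Set $a=(1-t)/(1-\eta)\le1$.
The operator $t\omega_i-a\eta\rho_i$ is positive with trace $1-a$, so we may take $\mathcal K=\bigotimes_i\big(a\,\mathrm{id}+(t\omega_i-a\eta\rho_i)\tr\big)$.
The last claim holds because $\mathcal R^\rho_\eta$ fixes $\rho$.
\end{proof}

\section{Bounds on hypothesis testing after resampling}\label{sec:test}
Our basic result turns a small overlap with a product state into approximate domination of that state.

\begin{theorem}\label{thm:main}
Let $\rho$ be a product state of $n$ systems, and let $\sigma\ge0$ be arbitrary with $\tr\sigma\le1$.
For $0<\eta\le\frac12$ and $s>0$, set
\begin{equation}\label{eq:zeta}
\zeta=2\exp\Big(-\frac{\eta s}{5\,\ell(\eta n/s)}\Big).
\end{equation}
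There are a purification $\Omega$ of $\rho$, with reference system $R$, and a vector $\varphi$ such that
\begin{equation}\label{eq:main}
\|\varphi-F(\rho,\sigma)\,\Omega\|\le\zeta
\qquad\text{and}\qquad
\tr_R\ketbra\varphi\le e^s\,\mathcal R^\rho_\eta(\sigma).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:test}
With $\rho,\eta,s,\zeta$ as above, every $\sigma\ge0$, every $\gamma>0$ and every test $\Lambda$ satisfy
\begin{equation}\label{eq:test}
\big(1-E_\gamma(\rho,\sigma)\big)\sqrt{\langle\Lambda,\rho\rangle}\le\zeta+\sqrt{\gamma e^s\langle\Lambda,\mathcal R_\eta^\rho(\sigma)\rangle}.
\end{equation}
In particular, if $0<\eps<1$ and $\zeta\le\frac12\eps^{3/2}$, then
\begin{equation}\label{eq:beta}
\beta_\eps\big(\rho,\mathcal R^\rho_\eta(\sigma)\big)\ge\tfrac14\eps^2e^{-s}\,\beta_{1-\eps}(\rho,\sigma).
\end{equation}
\end{corollary}
\begin{proof}
Apply the theorem to the operator $\tau$ of Lemma~\ref{lem:dr}.
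The triangle inequality gives $F(\rho,\tau)\|\Lambda^{1/2}\Omega\|\le\zeta+\|\Lambda^{1/2}\varphi\|$, and \eqref{eq:test} follows.
For \eqref{eq:beta}, we may assume $\beta_{1-\eps}(\rho,\sigma)>0$ and take $\gamma=\eps/\beta_{1-\eps}(\rho,\sigma)$. Then \eqref{eq:Eg} is at least $\eps$, and we use the optimal test for the left side of \eqref{eq:beta}.
\end{proof}

For $\eps\le\frac12$, the condition on $\zeta$ is met with $e^s=n^{O(\log(1/\eps)/\eta)}$.

\subsection{Proof of the bound}
The idea is to resample in superposition, with weights chosen so that all components orthogonal to $\Omega$ nearly cancel.

Let $\Omega=\bigotimes_i\Omega_i$, where $\Omega_i$ purifies $\rho_i$ on a copy of the $i$th system.
By Uhlmann's theorem, $\sigma$ has a purification $\psi$ on the same space with $\langle\Omega|\psi\rangle=F(\rho,\sigma)$.
Let $S\subseteq[n]$ contain each index independently with probability $\eta$, and let $P_S$ project each site $i\in S$ onto $\Omega_i$.
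Then $\tr_R[P_S\ketbra\psi P_S]\le\rho_S\otimes\sigma_{S^c}$, and the average of the right side is $\mathcal R^\rho_\eta(\sigma)$.
For a real function $c(S)$, put
\[
G=\E[c(S)P_S],\qquad\varphi=G\psi .
\]
The Cauchy--Schwarz inequality gives $\ketbra\varphi\le\E[c^2]\,\E[P_S\ketbra\psi P_S]$.
It therefore suffices to find $c$ such that
\begin{equation}\label{eq:goal}
\big\|G-\ketbra\Omega\big\|\le\zeta\qquad\text{and}\qquad\E[c^2]\le e^s .
\end{equation}

Write $\lambda=1-\eta$, $\ell=\ell(\eta n/s)$, $\kappa=s/(5\ell)$ and $k=\lfloor\kappa\rfloor$.
Note that $\lambda^k\le\lambda^{\kappa-1}\le\zeta$.
If $k=0$ we take $c=0$, so suppose $k\ge1$.
Let $\xi_i=1-\eta^{-1}\id[i\in S]$. These variables are independent, with mean zero and variance $\lambda/\eta$.
Let $e_j$ be their $j$th elementary symmetric polynomial, and choose
\[
c=\sum_{j=0}^{k-1}(-1)^ja_je_j,\qquad a_j=\Pr[\mathrm{Bin}(k,1-\lambda^2)>j].
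\]

We first compute the spectrum of $G$.
Consider the subspace on which the sites in a set $J$ of size $m$ are orthogonal to $\Omega_i$ and the others are in the state $\Omega_i$.
There $P_S$ acts as $\id[S\cap J=\emptyset]$.
A monomial of $e_j$ containing an index outside $J$ averages to zero against this indicator, and each of the others averages to $\lambda^m$.
So $G$ acts as the scalar
\[
g(m)=\lambda^m\sum_j(-1)^ja_j\binom mj .
\]
The tail probabilities have generating function $\sum_ja_jx^j=\big(1-(\lambda^2+(1-\lambda^2)x)^k\big)/(1-x)$.
Setting $w=\lambda z/(1-\lambda z)$ and using $\sum_m\binom mj(\lambda z)^m=(1+w)w^j$, we obtain
\[
\sum_{m\ge0}g(m)z^m=1-\big(\lambda^2-(1-\lambda^2)w\big)^k=1-\lambda^k\Big(\frac{\lambda-z}{1-\lambda z}\Big)^k .
\]
The last fraction has modulus one on the unit circle.
Cauchy's estimate now gives $|g(m)-\id[m=0]|\le\lambda^k$ for all $m$, which is the first half of \eqref{eq:goal}.

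For the second half, the $e_j$ are orthogonal and $a_j\le\binom kj(2\eta)^j$.
With $x=2\sqrt{\eta n/k}$,
\[
\E[c^2]=\sum_ja_j^2\binom nj\Big(\frac\lambda\eta\Big)^j
\le\sum_j\binom kj^2x^{2j}\frac{k^j}{j!}
\le e^k(1+x)^{2k}
\le\big(14(1+\eta n/k)\big)^k .
\]
The last expression increases with $k$, so we may replace $k$ by $\kappa$.
Since $1+\eta n/\kappa\le6\ell e^{\ell-1}$, we get $\log\E[c^2]\le\kappa(\log84+2(\ell-1))\le5\ell\kappa=s$.
This completes the proof.

\subsection{Comparison with other bounds}
For probability distributions, a bound like \eqref{eq:beta} with no dependence on $n$ follows from reverse hypercontractivity~\cite{mos}. See \cite{lhv} for its use in information theory and \cite{bdr} for a quantum version in terms of weighted norms.
In Theorem~\ref{thm:main}, however, a polynomial loss is unavoidable.
Take $\rho=\ketbra0^{\otimes n}$ and $\sigma=\ketbra\theta^{\otimes n}$ on qubits, with $|\langle0|\theta\rangle|^2=1-1/n$, so that $F(\rho,\sigma)\to e^{-1/2}$.
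Each factor of $\mathcal R^\rho_\eta(\sigma)$ has smaller eigenvalue at most $1/(2n)$.
In its eigenbasis, let $\Lambda$ project onto the symmetric state with exactly one site in the less likely eigenvector.
Then $\langle\Lambda,\mathcal R^\rho_\eta(\sigma)\rangle\le1/(2n)$, whereas $\langle\Lambda,\rho\rangle\to(1-\eta)^2e^{-(1-\eta)^2}$.
Thus \eqref{eq:main} with small constant $\zeta$ forces $e^s=\Omega(n)$.

Improving an overlap by mixing in copies of $\rho$ is the idea behind Lami's blurring lemma~\cite{lami}, which has a one-shot form in~\cite{gl}.
Approximating a product projector by a polynomial is the method of~\cite{kondra,bt}.
The proof above combines the two. Resampling supplies the factor $\lambda^m$, and the polynomial then needs degree only about $\log(1/\zeta)/\eta$, whatever the value of $n$.
Signed weights of this kind, and their analysis on a disk, are familiar from lossy population recovery~\cite{ms,pswu}.

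\section{Thresholds of fixed codes}\label{sec:thresh}
\subsection{Privacy amplification}
Let $\rho=\bigotimes_{i=1}^n\rho_{Y_iZ_i}$, where $Y_i\in\Fq$ is classical and the adversary's system $Z_i$ is quantum.
The factors need not be identical or symmetric.
The key is $V=HY$ for a fixed $r\times n$ matrix $H$ of rank $r\ge1$.
Denote by $\rho^\delta$ the state obtained when each $Y_i$ is replaced, with probability $\delta$, by a uniform symbol. Define
\[
F(H)=\max_{\sigma_Z}F(\rho_{VZ},\pi_V\otimes\sigma_Z),\qquad
\eps_\delta(H)=\tfrac12\|\rho^\delta_{VZ}-\pi_V\otimes\rho_Z\|_1 .
\]

\begin{theorem}\label{thm:pa}
Let $0<\delta<1$. If the row space of $H$ has minimum distance $d$, then
\begin{equation}\label{eq:pa}
F(H)\,\eps_\delta(H)\le7\exp\Big(-\frac{\delta^2d}{20\,q\,\ell(n/d)}\Big).
\end{equation}
Regardless of the distance, for each $1\le j<r$ the row space has a subspace of codimension $j$ whose generator matrix $H'$ satisfies
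\begin{equation}\label{eq:pa2}
F(H)\,\eps_\delta(H')\le7\exp\Big(-\frac{\delta j}{30\,q\,\ell(n/j)}\Big).
\end{equation}
\end{theorem}

Since $F(H)\ge1-\eps_0(H)$, the security parameter falls from $1-a$ to $a$ within additional noise $O(\sqrt{q\log(1/a)\,\ell(n/d)/d})$, for any $a\le\frac12$.
Also, if $d=\Omega(n)$, then weak secrecy in the sense $D(\rho_{VZ}\|\pi_V\otimes\rho_Z)=o(n)$ implies exponentially strong secrecy of the same function at every fixed $\delta>0$.

\begin{proof}
Write $F=F(H)$ and call a state \emph{ideal} if its $VZ$ marginal has the form $\pi_V\otimes\sigma_Z$.
As $V$ is a subsystem of $Y$ after a linear change of variables, Uhlmann's theorem provides an ideal state $\tau_{YZ}$ with $F(\rho,\tau)=F$.
By dephasing we may take $\tau$ classical on $Y$.

We use half of the noise to obtain an operator inequality.
Let $\omega_i=\pi_{Y_i}\otimes\rho_{Z_i}$, so that $\rho_{Y_iZ_i}\le q\omega_i$ and $\mathcal R^\omega_{\delta/2}(\rho)=\rho^{\delta/2}$.
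This channel maps $\tau$ to an ideal state, because each of its branches adds an independent vector to $Y$ and acts separately on $Z$.
Apply Theorem~\ref{thm:main} to $\rho$ and $\tau$ with $\eta=\delta/(2q)$ and $s$ to be chosen.
Let $A$ be the result of applying the channel $\mathcal K$ of Lemma~\ref{lem:factor} to $\tr_R\ketbra\varphi$ and dephasing $Y$.
The bounds we are going to derive exceed $\zeta$, so we may assume $\zeta\le F$.
Then $\|\varphi\|\le2F$, and for some state $\sigma_Z$,
\begin{equation}\label{eq:A}
\|A-F^2\rho^{\delta/2}\|_1\le3\zeta F,\qquad\tr A\le4F^2,\qquad A_{VZ}\le e^s\,\pi_V\otimes\sigma_Z .
\end{equation}

Next comes the two-norm estimate used in leftover hashing~\cite{renner}.
Write $A_{VZ}=\sum_v\ketbra v\otimes A_v$, and set $B_v=\sigma^{-1/4}A_v\sigma^{-1/4}$ and $\hat B_m=\sum_v\chi(m\cdot v)B_v$.
The H\"older and Cauchy--Schwarz inequalities and Parseval's identity give
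\begin{equation}\label{eq:l2}
\|A_{VZ}-\pi_V\otimes A_Z\|_1^2\le\sum_{m\ne0}\|\hat B_m\|_2^2 ,
\end{equation}
while \eqref{eq:A} gives
\[
\sum_m\|\hat B_m\|_2^2=q^r\sum_v\tr[A_v\sigma^{-1/2}A_v\sigma^{-1/2}]\le e^s\tr A\le4e^sF^2 .
\]
The remaining noise, which takes $\rho^{\delta/2}$ to $\rho^\delta$, has strength at least $\delta/2$.
It multiplies $\hat B_m$ by a nonnegative factor at most $(1-\delta/2)^{\mathrm{wt}(mH)}$, which is at most $e^{-\delta d/2}$ for $m\ne0$.
Use \eqref{eq:l2} after this noise.
Exchanging $A$ for $F^2\rho^{\delta/2}$ changes the norm on its left side by at most $6\zeta F$. Hence
\[
F\,\eps_\delta(H)\le3\zeta+e^{s/2-\delta d/2}.
\]
The choice $s=\delta d/2$ gives \eqref{eq:pa}.

For \eqref{eq:pa2}, let $H'=GH$, where the rows of $G$ are a basis of a uniformly random subspace of $\Fq^r$ of codimension $j$.
The analog of \eqref{eq:l2} for $GV$ contains only those $m$ in this subspace, and each $m\neq0$ lies in it with probability at most $q^{-j}$.
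Some $G$ therefore has $F\,\eps_\delta(H')\le3\zeta+(e^sq^{-j})^{1/2}$. Take $s=j/3$.
\end{proof}

\subsection{Channel coding}
Let $W$ be a channel with $q$ classical inputs and distinct quantum outputs $W(x)$.
Fix any measurement whose outcome distributions $p(\cdot|x)$ are distinct, and let $b>0$ satisfy
\[
\sum_o\sqrt{p(o|x)p(o|x')}\le1-b\qquad(x\ne x').
\]
For binary inputs one can take $b=1-F(W(0),W(1))$.
Put $\bar W=\frac1q\sum_xW(x)$ and $W_\delta(x)=(1-\delta)W(x)+\delta\bar W$.
For a word $x$, we write $W(x)$ for the product of the outputs.

\begin{theorem}\label{thm:code}
Let $C$ be a code, not necessarily linear, of length $n$ and minimum distance $d$, and let $0<\delta<1$.
Suppose some decoder for $W_\delta$ identifies each codeword with probability at least $P>0$.
Then there is a decoder for $W$ whose average error probability $\eps$ satisfies
\[
\sqrt P\,\eps\le16\exp\Big(-\frac{b\,\delta^2d}{40\,q^2\,\ell(2n/(bd))}\Big).
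\]
\end{theorem}

For a linear code on a symmetric channel, $P$ can be taken to be the optimal average success probability, since the decoder may first shift the output by a random codeword.

\begin{proof}
Set $W'=W_{\delta/2}$, $\eta=\delta/(2q)$ and $s=\eta bd/2$. Let $\zeta$ be as in \eqref{eq:zeta}, and put $\gamma=\zeta^2e^{-s}$.
Since $\zeta^2\ge e^{-s}$, we have $\gamma\ge e^{-\eta bd}$.

First we construct a reliable test for each codeword on $W'$.
Let $\{\Lambda_x\}$ be the given decoder and $\sigma=\sum_{x\in C}W'(x)$.
On words, $W_\delta=\mathcal R_t^\omega\circ W'$ with $\omega_i=\bar W$ and some $t\ge\delta/2$.
The numbers $\mu_x=\langle\Lambda_x,\mathcal R^\omega_t(\sigma)\rangle$ have average one over $C$.
For fixed $x$, Lemma~\ref{lem:factor} applies to $\rho=W'(x)$. Using the test $\mathcal K^\dagger(\Lambda_x)$ in \eqref{eq:test} gives
\[
\big(1-E_\gamma(W'(x),\sigma)\big)\sqrt P\le\zeta+\zeta\sqrt{\mu_x}.
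\]
By \eqref{eq:Eg} and concavity of the square root, there are projectors $\Pi_x$ with
\begin{equation}\label{eq:proj}
\frac1{|C|}\sum_{x\in C}\Big(\langle\id-\Pi_x,W'(x)\rangle+\gamma\langle\Pi_x,\sigma\rangle\Big)\le\frac{2\zeta}{\sqrt P}.
\end{equation}

These tests may accept many wrong codewords, so we use a few outputs to decide the order in which to try them.
On receiving $W(x)$, the decoder selects each position with probability $\delta/2$, forming a set $S$.
For $i\in S$ it measures the output, obtaining $o_i$, and replaces that output by $W(u_i)$ for a uniform $u_i$.
It now holds $W(\tilde x)$, where $\tilde x$ is $x$ with these substitutions; on average this state is $W'(x)$.
It orders the codewords $x'$ by decreasing likelihood $\mathcal L(x')=\prod_{i\in S}p(o_i|x_i')$, measures $\{\Pi_{x'},\id-\Pi_{x'}\}$ in that order, and returns the first codeword accepted.

Gao's union bound~\cite{gao} states that successive projective measurements on a state $\varrho$ all yield prescribed projectors $Q_1,Q_2,\dots$ except with probability at most $4\sum_i\langle\id-Q_i,\varrho\rangle$.
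The error probability given $x$ is thus at most
\[
4\,\E\Big[\langle\id-\Pi_x,W(\tilde x)\rangle+\sum_{x'\ne x}\id[\mathcal L(x')\ge\mathcal L(x)]\,\langle\Pi_{x'},W(\tilde x)\rangle\Big].
\]
Condition on $\tilde x$.
The events $i\in S$ remain independent, and each has probability at least $\eta$, because a selected position keeps its symbol with probability $1/q$.
The outcomes $o_i$ are still drawn from $p(\cdot|x_i)$. Consequently
\[
\Pr[\mathcal L(x')\ge\mathcal L(x)\mid\tilde x]\le\E\Big[\sqrt{\mathcal L(x')/\mathcal L(x)}\ \Big|\ \tilde x\Big]\le(1-\eta b)^d\le\gamma .
\]
Averaging over $\tilde x$ and $x$ bounds $\eps$ by four times the left side of \eqref{eq:proj}. So $\sqrt P\eps\le8\zeta$, as claimed.
\end{proof}

For a symmetric binary-input channel, let $p_{\rm e}(W)=\tr[W(0)\Sigma^{-1/2}W(1)\Sigma^{-1/2}]$ with $\Sigma=W(0)+W(1)$.
Alrabiah and Guruswami~\cite{ag} show that the pretty good measurement decodes any code of distance $d$ with average success probability at least $1-p_{\rm e}(W)n/d$.
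Since $p_{\rm e}(W_\delta)$ is continuous in $\delta$, we can apply this to $W_\delta$ for a small fixed $\delta$ and then use Theorem~\ref{thm:code}.

\begin{corollary}
Let $W$ be a symmetric binary-input classical-quantum channel and $p_{\rm e}(W)<\Delta\le\frac12$.
Every binary linear code of distance at least $\Delta n$ has block error probability $e^{-\Omega(n)}$ on $W$, with constants depending only on $W$ and $\Delta$.
\end{corollary}

On the binary symmetric channel this is the known statement that decoding succeeds up to the Johnson radius.

\section{Channel coding from lossy compression}\label{sec:dual}
Consider a finite source $P_X$, reconstructions $Y\in\Fq$, and a distortion function $\mathsf d$.
Suppose that for some $\nu>0$ the channel $P_{Y|X}(y|x)\propto e^{-\nu\mathsf d(x,y)}$ makes $Y$ uniform.
It is then optimal in the rate-distortion function at $D=\E\,\mathsf d(X,Y)$~\cite[\S10.7]{cover}, and $R(D)=\log q-H(Y|X)$.
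Both examples of~\cite{renes}, the uniform binary source and binary erasure quantization, have this form at positive distortion and rate.

A \emph{quantizer} for $C=\ker H$ receives $X^n$ and an independent uniform syndrome $V$, and returns $Y^n$ with $HY^n=V$.
If its average distortion per symbol is $D'$, define its \emph{redundancy} by
\[
L=\log|C|-nR(D)+\nu n(D'-D).
\]
A sequence of codes achieving the point $(R(D),D)$ has $L=o(n)$.

Let $P^\delta_{Y|X}=(1-\delta)P_{Y|X}+\delta\pi$.
The dual~\cite{duality} of the channel $P^\delta_{X|Y}$, which we call $W^\perp_\delta$, acts as follows.
On input $u\in\Fq$ it outputs a symbol $x\sim P_X$ together with the pure state $\sum_y\chi(uy)P^\delta_{Y|X}(y|x)^{1/2}\ket y$.
Its capacity tends to $\log q-R(D)$ as $\delta\to0$.

\begin{theorem}\label{thm:dual}
Suppose $C$ has a quantizer of redundancy $L$.
Then $L\ge0$, and $F(H)\ge e^{-L/2}$ for the source $P_{YX}^{\times n}$ with $X^n$ held by the adversary.
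If $C^\perp$ has distance $d$, its block error probability on $W^\perp_\delta$ is at most
\[
2\eps_\delta(H)\le14\exp\Big(\frac L2-\frac{\delta^2d}{20\,q\,\ell(n/d)}\Big).
\]
Regardless of $d$, for $1\le j<r$ some subcode of $C^\perp$ of codimension $j$ has error probability at most $14\exp\big(L/2-\delta j/(30\,q\,\ell(n/j))\big)$.
\end{theorem}
\begin{proof}
Let $\tau$ be the joint distribution of $Y^n$ and $X^n$ produced by the quantizer.
Under $\tau$, the syndrome is uniform and independent of $X^n$, so $H(Y^n|X^n)_\tau\ge r\log q$.
The form of $P_{Y|X}$ then gives
\[
0\le D(\tau\|P_{YX}^{\times n})=nH(Y|X)+\nu n(D'-D)-H(Y^n|X^n)_\tau\le L .
\]
Hence $F(H)\ge F(\tau,P_{YX}^{\times n})\ge e^{-L/2}$, and Theorem~\ref{thm:pa} bounds $\eps_\delta(H)$ and $\eps_\delta(H')$.

The last step is the duality of privacy amplification and decoding~\cite{duality}.
Given $x^n$, the codeword $mH$ produces the state $\sum_v\chi(m\cdot v)P^\delta(v|x^n)^{1/2}\ket{\phi_v}$, where the $\ket{\phi_v}$ are orthonormal and do not depend on $m$.
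Measuring in their Fourier basis returns $m$ with probability $F(P^\delta_{V|x^n},\pi)^2\ge1-\|P^\delta_{V|x^n}-\pi\|_1$.
The average over $x^n$ is at least $1-2\eps_\delta(H)$, and the same argument applies to $H'$.
\end{proof}

Now suppose a sequence of codes achieves $(R(D),D)$, and take
\begin{equation}\label{eq:choice}
\delta=\big((L+1)/n\big)^{1/4},\qquad j=\lceil\delta^2n\rceil .
\end{equation}
Then $\delta\to0$, the rates of the subcodes tend to the capacity of $W^\perp_0$, and their error probability on $W_\delta^\perp$ vanishes.
If $d=\Omega(n)$, this holds for $C^\perp$ itself.
This is the converse to \cite[Corollary 2]{renes}.
Some condition on $d$ is needed to keep all of $C^\perp$: appending a zero coordinate to $C$ changes $L$ by $O(1)$ but gives the dual a word of weight one.

To treat algorithms we specialize to the uniform binary source and Hamming distortion, with $0<D<\frac12$.
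Here a deterministic quantizer can be given as a map $Q$ from syndromes to error patterns, with $HQ(v)=v$ and average weight $D'n$.
The channel $W_\delta^\perp$ is equivalent to $u\mapsto\sqrt{1-D_\delta}\ket0+(-1)^u\sqrt{D_\delta}\ket1$, where $D_\delta=(1-\delta)D+\delta/2$.

\begin{theorem}\label{thm:alg}
Suppose $Q$ has redundancy at most $L$, and let $0<\eps<1$ satisfy $\eps_\delta(H)\le\eps$.
There is a quantum algorithm which decodes $C^\perp$ on $W^\perp_\delta$ with error probability $O(\eps)$, using $\mathrm{poly}(n)\,(2e^L/\eps)^{O(1/\delta)}$ gates and reversible evaluations of $Q$.
\end{theorem}
\begin{proof}
Let $P$, $P'$ and $B$ be the i.i.d.\ Bernoulli distributions on $n$ bits with parameters $D$, $D_\delta$ and $\delta/2$.
If $E_0\sim P$ and we add noise drawn from $B$, the result $E$ has distribution $P'$. Define
\[
h(e)=\id[e=Q(He)]\min\{1,2^{-r}/P(e)\},\qquad g(e)=\E[h(E_0)\mid E=e].
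\]
The uniform distribution $\tau$ on the image of $Q$ has $D(\tau\|P)\le L$. Therefore
\[
\E_Ph=\sum_e\min\{P(e),\tau(e)\}\ge\tfrac12F(P,\tau)^2\ge\tfrac12e^{-L}.
\]

We first show that $g$ is rarely small.
Let $T$ be the averaging operator which resamples each coordinate from $P$ with probability $\eta=\delta/2$.
Reverse hypercontractivity~\cite{mos} states that $\|Tf\|_{p'}\ge\|f\|_p$ for $f\ge0$, whenever $p'<p<1$ and $(1-\eta)(1-p')\le1-p$; the norms are taken with respect to $P$.
This allows $p=-p'=\delta/4$.
By Lemma~\ref{lem:factor}, $g$ is a conditional expectation of $Th$, so Jensen's inequality gives
\[
\E_{P'}g^{-p}\le\E_P(Th)^{-p}\le1/\E_Ph^p\le2e^L .
\]
Thus $P'[g<g_0]\le\eps$ for any $g_0\le(\eps e^{-L}/2)^{4/\delta}$.
Take the largest such $g_0$ of the form $\sin\theta_0$, where $(2J+1)\theta_0$ is a right angle and $J$ is a positive integer.

The distribution of $E_0$ given $E=e$ is a product, so $g(e)$ can be estimated by sampling.
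Fix classical coins for $O((n+\log(1/\eps))/(\eps g_0)^2)$ samples.
By Hoeffding's inequality and a union bound, except with probability $\eps$ the resulting estimate satisfies $|\hat g(e)-g(e)|\le\eps g_0$ for every $e$. Assume that it does.

Given a syndrome $v$, run the following circuit, uncomputing all workspace.
\begin{enumerate}
\item Prepare $\sum_z\sqrt{B(z)}\ket z\ket e$, where $e=Q(v+Hz)+z$. Note that $He=v$.
\item Rotate a flag qubit so that its zero amplitude is $\sqrt{2^rP(e+z)}\,h(e+z)$, which is at most one.
\item Controlled on $e$, invert the preparation of the product state $\sum_z\sqrt{B(z)P(e+z)/P'(e)}\ket z$.
\item Rotate a second flag so that its zero amplitude is $g_0/\max\{g_0,\hat g(e)\}$.
\end{enumerate}
For $e$ with $He=v$, the pair $(z,e)$ occurs in the first step exactly when $e+z$ is in the image of $Q$.
Summing over $z$, the component in which the first register and both flags are zero is
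\[
\psi_v=g_0\sum_{e:He=v}\sqrt{2^rP'(e)}\;w(e)\ket e,\qquad w=\frac g{\max\{g_0,\hat g\}} .
\]
Here $0\le w\le1+\eps$ everywhere, and $|w-1|\le\eps$ wherever $g\ge g_0$.
Let $\phi_v=\sum_{e:He=v}\sqrt{2^rP'(e)}\ket e$, and let $\hat\phi_v$ be its normalization.
For uniform $v$ we have $\E\|\psi_v/g_0-\phi_v\|^2=\E_{P'}(w-1)^2\le2\eps$, and also $\E\|\phi_v-\hat\phi_v\|^2\le2\eps_\delta(H)$.
So $\Delta_v=\|\psi_v/g_0-\hat\phi_v\|$ satisfies $\E\Delta_v^2\le8\eps$.

Now perform $J$ rounds of amplitude amplification~\cite{bhmt}.
The component along $\psi_v/\|\psi_v\|$ acquires the real amplitude $\sin((2J+1)\theta_v)$, where $\sin\theta_v=\|\psi_v\|$.
If $\Delta_v\le\frac12$, then $\theta_v=\theta_0(1+O(\Delta_v))$, since $g_0\le\frac1{16}$.
The resulting unitary $U_v$ therefore takes the zero state to within $O(\Delta_v)$ of $\hat\phi_v$ with zero ancillas. The same bound is trivial if $\Delta_v>\frac12$.

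The received state for the codeword $mH$ is $2^{-r/2}\sum_v(-1)^{m\cdot v}\phi_v$.
The decoder computes the syndrome into a new register and applies $U_v^\dagger$.
Up to $O(\sqrt\eps)$ in norm, this leaves $2^{-r/2}\sum_v(-1)^{m\cdot v}\ket v$ in that register and zeros elsewhere.
A Hadamard transform then yields $m$ with probability $1-O(\eps)$.
\end{proof}

If $L=O(\log n)$, $d=\omega(\log^2n)$ and $\delta$ is fixed, Theorem~\ref{thm:dual} permits $\eps=1/n$, and a polynomial-time quantizer gives a polynomial-time decoder.
For any sequence achieving the rate-distortion bound, use the subcodes from \eqref{eq:choice} and $\eps=\delta$.
Freezing the $j$ discarded syndrome bits at their best value gives a quantizer for $\ker H'$ with redundancy at most $L+j\log2$, so the overhead is $2^{o(n)}$.

\section{Discussion}
We have seen that a fixed code of large distance has a well-defined threshold, both for packing and for covering, even when the channel output or the adversary is quantum.
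The reason is \eqref{eq:beta}: after a little resampling, the quantities governing the two kinds of problem differ by only $O(\log n)$ bits, and the distance of the code pays for these.
The same fact turns the one-way duality between channel codes and lossy source codes into an equivalence at the Shannon limit.

The results fall short of what one might hope for in two respects.
First, our window has width $\sqrt{\log(en/d)/d}$, whereas on the binary symmetric channel it is $1/\sqrt d$~\cite{tz}.
The logarithm cannot be removed from Theorem~\ref{thm:main}, but we do not know whether Theorems~\ref{thm:pa} and~\ref{thm:code} need it.
Second, the decoder of Theorem~\ref{thm:alg} uses the quantizer as a black box, at a cost exponential in the redundancy.
It does not give a message-passing decoder from a message-passing quantizer, which is the closest form of the link suggested in~\cite{renes}.

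\end{document}
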